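\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand*{\dif}{\mathop{}\!\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HKE}{\mathrm{HKE}}

\title{\bfseries A short proof of the stability of heat kernel bounds under pointed Gromov--Hausdorff convergence}
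\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A.~Chen proved that uniform two-sided heat kernel bounds pass to pointed Gromov--Hausdorff limits, and that a subsequence of the Dirichlet forms converges in the sense of Mosco. We give a short and elementary proof. It uses no Harnack inequality, exit time, capacity or eigenfunction, and it needs neither length metrics nor volume growth that is uniform in the center.
\end{abstract}

\section{Introduction}\label{s.intro}

Two-sided bounds for a heat kernel describe a diffusion through two geometric quantities, the distance and the volume of balls. Many spaces of interest, such as fractals, tangent cones and asymptotic cones, are limits of other spaces. One would like to know that such a limit inherits a diffusion, together with the bounds on its kernel.

For Riemannian manifolds, limits of heat kernels were studied by Kasue and Kumura \cite{KK94}, Ding \cite{Din02} and Xu \cite{Xu14}. Kuwae and Shioya \cite{KS03} developed the convergence theory of forms on varying spaces, and Croydon, Hambly and Kumagai \cite{CHK17} treated resistance forms. Chen \cite{Che24} proved a stability theorem for the following class of bounds, which contains the Gaussian and the sub-Gaussian ones. By a \emph{metric measure space} we mean a locally compact separable metric space with a nonzero Radon measure. Our terminology for Dirichlet forms is that of \cite{FOT11}.

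\begin{definition}\label{d.hke}
Let $\Psi$ be an increasing homeomorphism of $[0,\infty)$, and put
\begin{equation}\label{e.phi}
\rho:=\Psi^{-1},\qquad \Phi(s):=\sup_{r>0}\Big(\frac sr-\frac1{\Psi(r)}\Big)\ge0\quad(s\geq 0).
\end{equation}
A symmetric Dirichlet form on a metric measure space $(X,d,m)$ satisfies $\HKE(\Psi)$, with constants $C_1,c_2,c_3,\delta>0$, if each operator $P_t$, $t>0$, of its semigroup has an integral kernel $p_t$ such that, for almost every $(x,y)$,
\begin{align}
p_t(x,y)&\le \frac{C_1}{m(B(x,\rho(t)))}\exp\Big(-c_2t\,\Phi\Big(c_3\frac{d(x,y)}t\Big)\Big),\label{e.ue}\\
p_t(x,y)&\ge \frac{C_1^{-1}}{m(B(x,\rho(t)))}\qquad\text{if }d(x,y)\le\delta\rho(t).\label{e.le}
\end{align}
\end{definition}

Our purpose is to give a simple proof of Chen's theorem, which we now state. The two notions of convergence in it are recalled in Sections \ref{s.gh} and \ref{s.mosco}.

\begin{theorem}[{\cite[Theorem 1.2]{Che24}}]\label{t.main}
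For $n\in\mathbb N$, let $(\cE_n,\cF_n)$ be a conservative, regular, strongly local symmetric Dirichlet form on a metric measure space $(X_n,d_n,m_n)$ of diameter $D_n$. Let $\Psi_n$, $1\le n\le\infty$, be increasing homeomorphisms of $[0,\infty)$. Suppose the following.
\begin{enumerate}[label=\textup{(A\arabic*)},itemsep=2pt]
\item\label{a1} Each $(\cE_n,\cF_n)$ satisfies $\HKE(\Psi_n)$, and $C_1,c_2,c_3,\delta$ do not depend on $n$.
\item\label{a2} For some $C_0>1$ and $1<\beta\le\beta'$,
\[
C_0^{-1}(R/r)^{\beta}\le\Psi_n(R)/\Psi_n(r)\le C_0(R/r)^{\beta'}\qquad(0<r\le R,\ 1\le n\le\infty).
\]
\item\label{a3} $\Psi_n\to\Psi_\infty$ locally uniformly on $[0,\infty)$.
\item\label{a4} There are increasing functions $V_n$ $(1\le n\le\infty)$, $V_l$, $V_u$ from $[0,\infty)$ to itself, and constants $\alpha,\alpha'>0$, $C_{\mathrm v}\ge1$, with
\begin{align*}
C_{\mathrm v}^{-1}(R/r)^\alpha&\le V_n(R)/V_n(r)\le C_{\mathrm v}(R/r)^{\alpha'}&&(0<r\le R,\ n\in\mathbb N\cup\{l,u\}),\\
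C_{\mathrm v}^{-1}V_n(r)&\le m_n(B_n(x,r))\le C_{\mathrm v}V_n(r)&&(x\in X_n,\ 0<r<D_n,\ n\in\mathbb N),\\
C_{\mathrm v}^{-1}V_l(r)&\le V_n(r)\le C_{\mathrm v}V_u(r)&&(r>0,\ 1\le n\le\infty).
\end{align*}
\item\label{a5} $V_n\to V_\infty$ locally uniformly on $[0,\infty)$.
\item\label{a6} The $(X_n,d_n)$ are proper length spaces with $\inf_nD_n>0$. For some base points $o_n$, they converge in the pointed Gromov--Hausdorff sense to a complete space $(X_\infty,d_\infty,o_\infty)$.
\end{enumerate}
Then:
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=2pt]
\item $X_\infty$ carries a Radon measure $m_\infty$ with $m_\infty(B_\infty(x,r))\asymp V_\infty(r)$, uniformly in $x\in X_\infty$ and $0<r<\diam X_\infty$.
\item Some conservative, regular, strongly local symmetric Dirichlet form $(\cE_\infty,\cF_\infty)$ on $L^2(X_\infty,m_\infty)$ satisfies $\HKE(\Psi_\infty)$.
\item A subsequence of $\{\cE_n\}$ Mosco converges to $\cE_\infty$.
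\end{enumerate}
\end{theorem}

The proof is easiest to follow when the unnecessary hypotheses are dropped. We therefore prove the next statement, and deduce Theorem \ref{t.main} from it in Section \ref{s.measure}.

\begin{theorem}\label{t.general}
For $n\in\mathbb N$, let $(\cE_n,\cF_n)$ be a conservative symmetric Dirichlet form on a proper metric measure space $(X_n,d_n,m_n)$. Suppose that $(X_n,d_n,o_n)$ converges in the pointed Gromov--Hausdorff sense to a complete space $(X_\infty,d_\infty,o_\infty)$. Assume \ref{a1}--\ref{a3}, and that for some $C_D\geq1$ and all $n\in\mathbb N$, $x\in X_n$, $r>0$,
\begin{equation}\label{e.vd}
m_n(B_n(x,2r))\le C_D\,m_n(B_n(x,r)),\qquad C_D^{-1}\le m_n(B_n(o_n,1))\le C_D.\tag{VD}
\end{equation}
Let $\{f_n\}$ be any approximate isometries \textup{(Definition \ref{d.approx})}. Then, along a subsequence:
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=2pt]
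\item\label{g1} The images of $m_n$ under $f_n$ converge vaguely to a nonzero doubling Radon measure $m_\infty$.
\item\label{g2} The heat kernels converge, in the sense of \eqref{e.conv}, to the heat kernel of a conservative, regular, strongly local symmetric Dirichlet form $(\cE_\infty,\cF_\infty)$ on $L^2(X_\infty,m_\infty)$ that satisfies $\HKE(\Psi_\infty)$.
\item\label{g3} $\cE_n$ Mosco converges to $\cE_\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item Mosco convergence refers to an identification of the $L^2$ spaces, which is made through the maps $f_n$. The maps used in \cite{Che24} are an admissible choice.
\item Condition \eqref{e.vd} lets the volume of a ball depend on its center. The closing remark of \cite{Che24} asks for an extension of this kind. The second half of \eqref{e.vd} is only a normalization, because multiplying $m_n$ and $\cE_n$ by the same constant preserves \ref{a1}.
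\end{enumerate}
\end{remark}

Here is the plan of the proof. Let $\omega(\kappa)$ be the largest oscillation of $P_tf$ on a ball of radius $\kappa\rho(t)$, over all $0\le f\le1$, all $t>0$ and all spaces in the sequence. By \eqref{e.le}, the transition probabilities from nearby points have a common part of fixed mass $\theta>0$. By \eqref{e.ue}, the remaining mass does not travel far. This gives
\[
\omega(\kappa)\le(1-\theta)\,\omega(CK\kappa)+Ce^{-cK}\qquad\text{for $K\ge1$ and small $\kappa$},
\]
and hence $\omega(0+)=0$. So the heat kernels are equicontinuous, and a subsequence converges. The remaining assertions follow from this convergence and one tail estimate.

The proof in \cite{Che24}, which builds on \cite{Din02,Xu14}, works with the kernels killed outside balls. It bounds their eigenvalues by means of the capacity estimate of \cite{GHL15}. It obtains H\"older estimates from the elliptic Harnack inequality and exit time bounds of \cite{GT12}. It then takes limits of the eigenfunction expansions and finally removes the killing, with the help of the local lower estimate of \cite{BGK12}. None of these steps occurs below. Beyond standard measure theory, we quote only three textbook facts on Dirichlet forms (Section \ref{s.form}) and the semigroup criterion for Mosco convergence (Theorem \ref{t.mks}).

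The two ideas in our plan have a history. Limits of global heat kernels are taken by Carron, Mondello and Tewodrose \cite[Theorem 1.17]{CMT21}, in their proof of a compactness theorem of Kasue for spaces with Gaussian bounds, and by Cao and Qiu \cite[Section 9]{CQ23} for cable approximations of carpets. Both papers draw on the theory surrounding the parabolic Harnack inequality. The idea that overlap of transition probabilities forces continuity is due to Nash \cite{Nas58}, and subtracting the common part is Doeblin's classical device. For versions that use killed kernels, see Fabes and Stroock \cite{FS86} and Barlow, Grigor'yan and Kumagai \cite{BGK12}. In particular, continuity of heat kernels under $\HKE(\Psi)$ is well known. Our point is that a qualitative form of Nash's argument takes one step, uses the assumed bounds just as they are given, and is all that the stability theorem needs.

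Section \ref{s.gh} introduces approximate isometries, and Section \ref{s.measure} constructs $m_\infty$. Section \ref{s.est} contains the oscillation estimate. The limit kernel is constructed in Section \ref{s.kernel} and its Dirichlet form in Section \ref{s.form}. Section \ref{s.mosco} proves Mosco convergence, and Section \ref{s.example} gives an example.

\begin{notation}
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item $B_n(x,r)$ is the open ball in $X_n$, and $\rho_n,\Phi_n$ are obtained from $\Psi_n$ by \eqref{e.phi}. The semigroup and heat kernel of $\cE_n$ are $P^{(n)}_t$ and $p^{(n)}_t$. We drop $n$ when it is fixed.
\item $\osc_Ag:=\esssup_Ag-\essinf_Ag$.
\item $C_c(X)$ and $C_0(X)$ consist of the continuous functions that have compact support and that vanish at infinity, respectively. Vague convergence of measures is tested against $C_c(X)$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of the relevant $L^2$ space.
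\item The positive constants $C,c$, and those implicit in $\lesssim$ and $\asymp$, depend only on the constants in the hypotheses.
\item Subsequences are not relabeled. In Sections \ref{s.gh}--\ref{s.mosco} the hypotheses of Theorem \ref{t.general} are in force, except in the deduction of Theorem \ref{t.main}.
\end{enumerate}
\end{notation}

\section{Gromov--Hausdorff approximations}\label{s.gh}

We use the same definition as \cite{Che24}; see also \cite[Chapter 11]{HKST15}.

\begin{definition}\label{d.gh}
The spaces $(X_n,d_n,o_n)$ converge to $(X_\infty,d_\infty,o_\infty)$ in the \emph{pointed Gromov--Hausdorff sense} if, given $0<\epsilon<R$, for all large $n$ there is a map $f:B_n(o_n,R)\to X_\infty$ that sends $o_n$ to $o_\infty$, changes distances by less than $\epsilon$, and whose image comes within distance $\epsilon$ of every point of $B_\infty(o_\infty,R-\epsilon)$.
\end{definition}

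\begin{definition}\label{d.approx}
\emph{Approximate isometries} are $m_n$-measurable maps $f_n:U_n\to X_\infty$, defined on bounded Borel sets $U_n\supset B_n(o_n,R_n)$ with $0<R_n\to\infty$, such that $f_n(o_n)=o_\infty$,
\[
\epsilon_n:=\sup_{x,y\in U_n}|d_\infty(f_n(x),f_n(y))-d_n(x,y)|\to0,
\]
and $\dist(x,f_n(U_n))\to0$ for every $x\in X_\infty$.
\end{definition}

\begin{lemma}\label{l.approx}
The space $X_\infty$ is proper, and approximate isometries exist.
\end{lemma}

\begin{proof}
A map $f$ as in Definition \ref{d.gh} sends a finite $\epsilon$-net of $B_n(o_n,R)$ to a finite set that comes within $3\epsilon$ of every point of $B_\infty(o_\infty,R-\epsilon)$. So balls in the complete space $X_\infty$ are totally bounded, and $X_\infty$ is proper.

Letting $R\to\infty$ and $\epsilon\to0$ slowly with $n$ gives maps $f_n$ on $U_n=B_n(o_n,R_n)$ with all the required properties except measurability. Split $U_n$ into finitely many Borel sets of diameter at most $1/n$, one of which is $\{o_n\}$. On each set, replace $f_n$ by one of its values there. The new map is Borel and is uniformly within $\epsilon_n+1/n$ of the old one.
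\end{proof}

Fix approximate isometries. We write $x_n\to x$ if $x_n\in U_n$ and $f_n(x_n)\to x$. Every $x\in X_\infty$ is such a limit. If $x_n\to x$ and $y_n\to y$, then $d_n(x_n,y_n)\to d_\infty(x,y)$, and for $0<r<r'$ and large $n$,
\begin{equation}\label{e.balls}
B_n(x_n,r)\subset f_n^{-1}(B_\infty(x,r')),\qquad f_n^{-1}(B_\infty(x,r))\subset B_n(x_n,r').
\end{equation}
For $u\in C_c(X_\infty)$, let $\iota_nu$ be $u\circ f_n$ on $U_n$ and $0$ elsewhere. This function vanishes outside a ball $B_n(o_n,R)$ whose radius does not depend on $n$.

\section{Measure on the limit space}\label{s.measure}

Iterating \eqref{e.vd} shows that, for all $r,R>0$,
\begin{equation}\label{e.local}
\sup_n m_n(B_n(o_n,R))<\infty,\qquad \inf_n\inf_{x\in B_n(o_n,R)}m_n(B_n(x,r))>0.
\end{equation}
Let $\mu_n$ be the image of $m_n|_{U_n}$ under $f_n$. The next result contains Theorem \ref{t.general}-\ref{g1}.

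\begin{proposition}\label{p.measure}
A subsequence of $\{\mu_n\}$ converges vaguely to a Radon measure $m_\infty$. If $x_n\to x$ and $r_n\to r\in(0,\infty)$, then
\begin{equation}\label{e.vol}
C_D^{-2}\limsup_n m_n(B_n(x_n,r_n))\le m_\infty(B_\infty(x,r))\le C_D^2\liminf_n m_n(B_n(x_n,r_n)).
\end{equation}
In particular, $m_\infty$ is doubling and gives positive mass to every ball.
\end{proposition}

\begin{proof}
For each $R$, the numbers $\mu_n(B_\infty(o_\infty,R))\le m_n(B_n(o_n,R+\epsilon_n))$ are bounded in $n$. So a subsequence converges vaguely. Under vague convergence, mass is upper semicontinuous on compact sets and lower semicontinuous on open sets. Hence \eqref{e.balls} gives
\[
\limsup_n m_n(B_n(x_n,r/2))\le m_\infty(B_\infty(x,r))\le\liminf_n m_n(B_n(x_n,2r)).
\]
Since $r/2\le r_n\le2r$ for large $n$, doubling yields \eqref{e.vol}. The last assertion follows from \eqref{e.vol}, \eqref{e.vd} and \eqref{e.local}.
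\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} from Theorem \ref{t.general}]
We first show that \ref{a4} and \ref{a6} imply
\begin{equation}\label{e.allr}
m_n(B_n(x,r))\asymp V_n(\min\{r,D_n\})\qquad(x\in X_n,\ r>0).
\end{equation}
Only the case $r\ge D_n$ needs an argument. The lower bound then comes from the ball of radius $D_n/2$. For the upper bound, put $s=3D_n/4$. Any $y\in X_n$ is joined to $x$ by a curve of length at most $5D_n/4$. The ball of radius $D_n/8$ about the midpoint of this curve lies in $B_n(x,s)\cap B_n(y,s)$. By Fubini's theorem,
\begin{align*}
m_n(X_n)V_n(D_n/8)&\lesssim\int_{X_n}m_n(B_n(x,s)\cap B_n(y,s))\dif m_n(y)\\
&=\int_{B_n(x,s)}m_n(B_n(z,s))\dif m_n(z)\lesssim V_n(s)^2.
\end{align*}
Thus $m_n(X_n)\lesssim V_n(D_n)$, and \eqref{e.allr} holds.

Now \eqref{e.vd} follows from \eqref{e.allr}, \ref{a4} and $\inf_nD_n>0$. So Theorem \ref{t.general} gives (2) and (3). If $0<r<\diam X_\infty$, then $r<D_n$ for large $n$, as we see by approximating two points at distance greater than $r$. Hence (1) follows from \eqref{e.vol}, \ref{a4} and \ref{a5}.
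\end{proof}

\section{Estimates on the heat kernels}\label{s.est}

By \ref{a3} and monotonicity, $\rho_n(t)\to\rho_\infty(t)$ for each $t>0$. In particular, for fixed $t$ the numbers $\rho_n(t)$ stay away from $0$ and $\infty$. By \ref{a2}, for $1\le n\le\infty$,
\begin{equation}\label{e.rho}
\rho_n(t)\le2C_0\,\rho_n(t/2)\quad(t>0),\qquad \rho_n(t)\le(C_0t)^{1/\beta'}\rho_n(1)\quad(0<t\le1).
\end{equation}
An integral operator determines its kernel almost everywhere. So, for each $n\in\mathbb N$ and $s,t>0$, the following hold almost everywhere:
\begin{equation}\label{e.markov}
\begin{gathered}
p_t(x,y)=p_t(y,x)\ge0,\qquad\int p_t(x,z)\dif m(z)=1,\\
p_{t+s}(x,y)=\int p_t(x,z)p_s(z,y)\dif m(z).
\end{gathered}
\end{equation}
The semigroup acts on bounded functions through its kernel.

\begin{lemma}\label{l.tail}
Let $(X,d,m)$ be a metric measure space whose measure is finite on balls and doubling. Fix $t>0$ and $x\in X$. If a nonnegative measurable function $p_t(x,\cdot)$ satisfies \eqref{e.ue} almost everywhere, then
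\begin{equation}\label{e.tail}
\int_{X\setminus B(x,r)}p_t(x,y)\dif m(y)\le Ce^{-cr/\rho(t)}\qquad(r>0),
\end{equation}
where $C,c$ depend only on $C_1,c_2,c_3$ and the doubling constant $C_D$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(t)$ and $c=c_2c_3/2$. Testing the supremum in \eqref{e.phi} at $\rho$ gives $t\Phi(c_3d/t)\ge c_3d/\rho-1$ for $d\geq0$. So, for almost every $y\notin B(x,r)$,
\[
p_t(x,y)\le C_1e^{c_2}\,e^{-cr/\rho}\,\frac{e^{-cd(x,y)/\rho}}{m(B(x,\rho))}.
\]
Summing over dyadic annuli, we see that the integral of the last fraction over $X$ is at most $1+\sum_{k\ge0}C_D^{k+1}e^{-c2^k}<\infty$.
\end{proof}

We come to the main step. For $\kappa>0$, define
\[
\omega(\kappa):=\sup\Big\{\osc_{B_n(z,\kappa\rho_n(t))}P^{(n)}_tf\ :\ n\in\mathbb N,\ z\in X_n,\ t>0,\ f:X_n\to[0,1]\text{ Borel}\Big\}.
\]
The function $\omega$ is nondecreasing and takes values in $[0,1]$, so the limit $\omega(0+)$ exists.

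\begin{lemma}\label{l.osc}
$\omega(0+)=0$.
\end{lemma}

\begin{proof}
Let $K\ge1$ and $0<\kappa\le\delta/(4C_0)$. Fix $n,z,t,f$ as above, and put
\[
r:=\kappa\rho(t),\qquad B:=B(z,r),\qquad B^*:=B(z,2Kr),\qquad s:=\Psi(2r/\delta).
\]
By \eqref{e.rho}, $\rho(s)=2r/\delta\le\rho(t/2)$, so $s\le t/2$. Let $g:=P_{t-s}f$, and let $a$ and $b$ be its essential infimum and supremum on $B^*$. By \eqref{e.rho} again, $2Kr\le4C_0K\kappa\,\rho(t-s)$. Hence
\begin{equation}\label{e.ab}
b-a\le\omega(4C_0K\kappa).
\end{equation}

For $x,y\in B$ we have $d(x,y)\le\delta\rho(s)$ and $B(x,\rho(s))\subset B(z,(1+2/\delta)r)$. So \eqref{e.le} and doubling give $p_s\ge\theta/m(B)$ almost everywhere on $B\times B$, where $\theta\in(0,1)$ depends only on $C_1,\delta,C_D$. Thus, for almost every $x\in B$,
\[
\nu_x(\dif y):=\Big(p_s(x,y)-\frac{\theta}{m(B)}\one_B(y)\Big)m(\dif y)
\]
is a nonnegative measure of mass $1-\theta$. Since $B(x,Kr)\subset B^*$, Lemma \ref{l.tail} gives
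\[
\nu_x(X\setminus B^*)\le\tau_K:=Ce^{-c\delta K/2}.
\]
For almost every $x\in B$,
\[
P_tf(x)=P_sg(x)=\frac\theta{m(B)}\int_Bg\dif m+\int g\dif\nu_x.
\]
The first term does not depend on $x$. The second lies between $(1-\theta)a-\tau_K$ and $(1-\theta)b+\tau_K$, because $a-\one_{X\setminus B^*}\le g\le b+\one_{X\setminus B^*}$ almost everywhere. Therefore $\osc_BP_tf\le(1-\theta)(b-a)+2\tau_K$. Using \eqref{e.ab} and taking the supremum, we obtain
\[
\omega(\kappa)\le(1-\theta)\,\omega(4C_0K\kappa)+2\tau_K.
\]
Letting $\kappa\downarrow0$ gives $\theta\,\omega(0+)\le2\tau_K$. Now let $K\to\infty$.
\end{proof}

\begin{proposition}\label{p.equi}
Each $p^{(n)}_t$ has a continuous version, and these versions have the following properties.
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=2pt]
\item\label{eq1} After a change of constants, \eqref{e.ue}, \eqref{e.le}, \eqref{e.markov} and \eqref{e.tail} hold at all points.
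\item\label{eq2} For each $R\geq1$, the functions $(t,x,y)\mapsto p^{(n)}_t(x,y)$ on $[1/R,\infty)\times B_n(o_n,R)^2$ have a bound and a modulus of continuity that do not depend on $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: continuity in space.} Fix $R$, and let $A:=B_n(o_n,R+1)$. By symmetry, \eqref{e.ue} and \eqref{e.local}, there is an $M$, independent of $n$, such that for all $t\ge1/(2R)$,
\begin{equation}\label{e.M}
\rho(t)\ge1/M,\qquad p_t\le M\quad\text{almost everywhere on }X\times A.
\end{equation}
Let $t\ge1/R$, and let $B,B'$ be balls of radius $r\le1$ with centers in $B_n(o_n,R)$. For almost every $y\in A$ we have $p_t(\cdot,y)=P_{t/2}\big(p_{t/2}(\cdot,y)\big)$, and so $\osc_Bp_t(\cdot,y)\le M\omega(Mr)$. By symmetry, the same bound holds on $B'$ in the second variable. Changing one variable at a time and using Fubini's theorem, we get
\begin{equation}\label{e.space}
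\osc_{B\times B'}p_t\le2M\omega(Mr).
\end{equation}
The right side tends to $0$ with $r$, by Lemma \ref{l.osc}. Put
\[
\tilde p_t(x,y):=\lim_{r\downarrow0}\ \esssup_{B(x,r)\times B(y,r)}p_t.
\]
On any open set, $\tilde p_t$ lies between the essential infimum and supremum of $p_t$ on that set. So $\tilde p_t$ satisfies \eqref{e.space} with the ordinary oscillation, and $|\tilde p_t-p_t|\le2M\omega(Mr)$ almost everywhere on $B\times B'$. Cover $B_n(o_n,R)^2$ by finitely many such products, and let $r\downarrow0$ and then $R\to\infty$. This shows that $\tilde p_t$ is a continuous version of $p_t$. We call it $p_t$ from now on.

\emph{Step 2: proof of \ref{eq1}.} Sets of full measure are dense. The function $\Phi$ is lower semicontinuous, being a supremum of affine functions. Also, $m(B(x',r))/m(B(x,r))\in[C_D^{-1},C_D]$ when $d(x,x')<r$. Hence \eqref{e.ue} and \eqref{e.le} hold everywhere, with $C_DC_1$ and $\delta/2$ in place of $C_1$ and $\delta$. Likewise \eqref{e.M} holds on all of $X\times A$. Lemma \ref{l.tail} now gives \eqref{e.tail} for every $x$. It follows that the integrals in \eqref{e.markov} are locally uniform limits of the corresponding integrals over large balls, and so are continuous in $(x,y)$. Thus \eqref{e.markov} holds everywhere.

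\emph{Step 3: continuity in time.} For $x,y\in B_n(o_n,R)$, $t\ge1/R$ and $r,s\in(0,1]$,
\begin{align*}
|p_{t+s}(x,y)-p_t(x,y)|&\le\int p_s(x,z)\,|p_t(z,y)-p_t(x,y)|\dif m(z)\\
&\le2M\omega(Mr)+CMe^{-cr/\rho_n(s)}.
\end{align*}
Here we used \eqref{e.space} on $B(x,r)$, and \eqref{e.M} and \eqref{e.tail} on its complement. By \eqref{e.rho}, $\sup_n\rho_n(s)\to0$ as $s\downarrow0$. So the right side is small, uniformly in $n$, if we choose first $r$ and then $s$ small. Together with \eqref{e.M} and \eqref{e.space}, this proves \ref{eq2}.
\end{proof}

\section{Heat kernel on the limit space}\label{s.kernel}

\begin{proposition}\label{p.conv}
There are a further subsequence and a continuous function $q_t(x,y)$ on $(0,\infty)\times X_\infty^2$ such that, for all $t,R>0$,
\begin{equation}\label{e.conv}
\sup_{x,y\in B_n(o_n,R)}\big|p^{(n)}_t(x,y)-q_t(f_n(x),f_n(y))\big|\to0.
\end{equation}
\end{proposition}

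\begin{proof}
This is the Arzel\`a--Ascoli argument. For each $x\in X_\infty$ choose a sequence $g_n(x)\to x$. For $\xi=(t,x,y)$, put $F_n(\xi):=p^{(n)}_t(g_n(x),g_n(y))$. By Proposition \ref{p.equi}-\ref{eq2}, each sequence $\{F_n(\xi)\}_n$ is bounded, and
\[
\lim_{\xi'\to\xi}\limsup_n|F_n(\xi')-F_n(\xi)|=0.
\]
Pass to a subsequence along which $F_n$ converges on a countable dense set. The last display then shows that $F_n$ converges everywhere, and that its limit $q$ is continuous.

Suppose that \eqref{e.conv} fails, so that along a subsequence the difference stays away from $0$ at some points $x_n,y_n\in B_n(o_n,R)$. As $X_\infty$ is proper, we may assume that $x_n\to x$ and $y_n\to y$. Then $d_n(x_n,g_n(x))\to0$ and $d_n(y_n,g_n(y))\to0$. So $p^{(n)}_t(x_n,y_n)\to q_t(x,y)$, by Proposition \ref{p.equi}-\ref{eq2}. But $q_t(f_n(x_n),f_n(y_n))$ has the same limit, a contradiction.
\end{proof}

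\begin{proposition}\label{p.q}
On $(X_\infty,d_\infty,m_\infty)$, with $\Psi=\Psi_\infty$ and suitable constants, $q$ satisfies \eqref{e.ue}, \eqref{e.le}, \eqref{e.markov} and \eqref{e.tail} at all points.
\end{proposition}

\begin{proof}
Let $x_n\to x$ and $y_n\to y$, so that $p^{(n)}_t(x_n,y_n)\to q_t(x,y)$. Clearly $q_t$ is symmetric and nonnegative. If $s_n\to s$, then $\liminf_n\Phi_n(s_n)\ge s/r-1/\Psi_\infty(r)$ for every $r>0$, and so $\liminf_n\Phi_n(s_n)\ge\Phi_\infty(s)$. This and \eqref{e.vol}, with $r_n=\rho_n(t)$, let us pass to the limit in \eqref{e.ue} and, after halving $\delta$, in \eqref{e.le}. Lemma \ref{l.tail} then gives \eqref{e.tail} for $q$.

Let $(h_n,h)$ be either $(1,1)$ or $\big(p^{(n)}_s(\cdot,y_n),q_s(\cdot,y)\big)$. In both cases $0\le h_n,h\le M$ for some $M$ independent of $n$, by \eqref{e.M}. The two integral identities in \eqref{e.markov} follow once we show that
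\begin{equation}\label{e.int}
\int p^{(n)}_t(x_n,\cdot)\,h_n\dif m_n\to\int q_t(x,\cdot)\,h\dif m_\infty.
\end{equation}
Take $\chi\in C_c(X_\infty)$ with $0\le\chi\le1$ and $\chi=1$ on $B_\infty(x,2R)$. By \eqref{e.conv}, \eqref{e.local}, the continuity of $q$ and vague convergence,
\[
\int p^{(n)}_t(x_n,\cdot)\,h_n\,\iota_n\chi\dif m_n=\int q_t(x,\cdot)\,h\chi\dif\mu_n+o(1)\to\int q_t(x,\cdot)\,h\chi\dif m_\infty.
\]
For large $n$ we have $\iota_n\chi=1$ on $B_n(x_n,R)$, by \eqref{e.balls}. So \eqref{e.tail} shows that removing the cutoff changes the first and the last integral by at most $CM\exp(-cR/\sup_k\rho_k(t))$. Letting $R\to\infty$ proves \eqref{e.int}.
\end{proof}

\section{Dirichlet form on the limit space}\label{s.form}

Let $\{Q_t\}$ be a strongly continuous semigroup of symmetric Markovian contractions on an $L^2$ space. We use three standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)},itemsep=2pt]
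\item\label{f1} $\{Q_t\}$ is the semigroup of a symmetric Dirichlet form $(\cE,\cF)$, and for $u,v\in\cF$ we have $\cE(u,v)=\lim_{t\downarrow0}t^{-1}\langle u-Q_tu,v\rangle$ \cite[Theorems 1.3.1 and 1.4.1, Lemma 1.3.4]{FOT11}.
\item\label{f2} Give $\cF$ the norm $(\cE(u,u)+\|u\|^2)^{1/2}$. Then $Q_t:L^2\to\cF$ is bounded, and $Q_tw\to w$ in $\cF$ as $t\downarrow0$ for every $w\in\cF$ \cite[Lemma 1.3.3]{FOT11}.
\item\label{f3} If $w\in\cF$, then $w^{\epsilon}:=\operatorname{sgn}(w)(|w|-\epsilon)_+$ belongs to $\cF$ and tends to $w$ in $\cF$ as $\epsilon\downarrow0$ \cite[Theorem 1.4.2]{FOT11}.
\end{enumerate}
As in \cite{Lie15,Che24}, we use the Feller property of the semigroup; it will give regularity.

\begin{proof}[Proof of Theorem \ref{t.general}-\ref{g2}]
\emph{Step 1: the form.} Put $Q_tu(x):=\int q_t(x,y)u(y)\dif m_\infty(y)$. By Proposition \ref{p.q} and the inequality $(Q_tu)^2\le Q_t(u^2)$, this is a semigroup of symmetric Markovian contractions on $L^2(X_\infty,m_\infty)$, and $Q_t1=1$.

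Let $u\in C_c(X_\infty)$. Then $Q_tu$ is continuous because $q_t$ is, and it vanishes at infinity by \eqref{e.tail}. Moreover, for every $r>0$,
\[
\|Q_tu-u\|_{\sup}\le\sup_{d_\infty(x,y)<r}|u(x)-u(y)|+2C\|u\|_{\sup}\,e^{-cr/\rho_\infty(t)}.
\]
So $Q_tu\to u$ uniformly as $t\downarrow0$. Hence
\[
\|Q_tu-u\|^2\le2\langle u-Q_tu,u\rangle\le2\|u\|_{L^1}\|Q_tu-u\|_{\sup}\to0.
\]
Since $C_c(X_\infty)$ is dense in $L^2$, the semigroup is strongly continuous. Let $(\cE_\infty,\cF_\infty)$ be the form given by \ref{f1}. It is conservative and satisfies $\HKE(\Psi_\infty)$, by Proposition \ref{p.q}.

\emph{Step 2: regularity.} Consider the functions $w=Q_tu$ with $t>0$ and $u\in C_c(X_\infty)$. They are dense in $\cF_\infty$ by \ref{f2}, and they approximate every element of $C_c(X_\infty)$ uniformly by Step 1. Each such $w$ lies in $\cF_\infty\cap C_0(X_\infty)$. So, by \ref{f3}, $w^\epsilon\in\cF_\infty\cap C_c(X_\infty)$, and $w^\epsilon\to w$ both in $\cF_\infty$ and uniformly. Thus $\cF_\infty\cap C_c(X_\infty)$ is dense in both $\cF_\infty$ and $C_c(X_\infty)$.

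\emph{Step 3: strong locality.} Let $u,v\in\cF_\infty$ have compact supports, with $u$ almost everywhere constant on a neighborhood of $\supp v$. That neighborhood contains the $r$-neighborhood of $\supp v$ for some $r>0$. By $Q_t1=1$, the Cauchy--Schwarz inequality, symmetry and \eqref{e.tail},
\begin{align*}
|\langle u-Q_tu,v\rangle|&=\Big|\iint_{d_\infty(x,y)\ge r}q_t(x,y)\,(u(x)-u(y))\,v(x)\dif m_\infty(y)\dif m_\infty(x)\Big|\\
&\le2Ce^{-cr/\rho_\infty(t)}\|u\|\,\|v\|.
\end{align*}
By \eqref{e.rho}, this is $o(t)$ as $t\downarrow0$. Hence $\cE_\infty(u,v)=0$.
\end{proof}

\section{Mosco convergence of the forms}\label{s.mosco}

Write $H_n:=L^2(X_n,m_n)$ for $1\le n\le\infty$. For $u\in C_c(X_\infty)$,
\begin{equation}\label{e.norm}
\|\iota_nu\|^2=\int u^2\dif\mu_n\to\|u\|^2.
\end{equation}
This says that $H_n$ converges to $H_\infty$ in the sense of \cite[Section 2.2]{KS03}, through the linear maps $\iota_n$ on the dense subspace $C_c(X_\infty)$. We set $\cE_n(u):=\cE_n(u,u)$ on $\cF_n$ and $\cE_n(u):=\infty$ on $H_n\setminus\cF_n$.

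\begin{definition}[\cite{Mos94,KS03}]\label{d.mosco}
Vectors $u_n\in H_n$ converge \emph{strongly} to $u\in H_\infty$ if there are $v_j\in C_c(X_\infty)$ with
\[
\|v_j-u\|\to0\qquad\text{and}\qquad\lim_j\limsup_n\|\iota_nv_j-u_n\|=0.
\]
They converge \emph{weakly} to $u$ if $\langle u_n,w_n\rangle\to\langle u,w\rangle$ whenever $w_n\to w$ strongly. The forms $\cE_n$ \emph{Mosco converge} to $\cE_\infty$ if
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=2pt]
\item $\cE_\infty(u)\le\liminf_n\cE_n(u_n)$ whenever $u_n\to u$ weakly, and
\item every $u\in H_\infty$ is the strong limit of some $u_n\in H_n$ with $\cE_n(u_n)\to\cE_\infty(u)$.
\end{enumerate}
\end{definition}

The following criterion holds for arbitrary densely defined, closed, nonnegative symmetric forms on a convergent sequence of Hilbert spaces. It is also the one used in \cite{Che24}.

\begin{theorem}[{Mosco \cite{Mos94}; Kuwae--Shioya \cite[Theorem 2.4]{KS03}}]\label{t.mks}
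The forms $\cE_n$, with semigroups $P^{(n)}_t$, Mosco converge to the form $\cE_\infty$, with semigroup $Q_t$, if and only if $P^{(n)}_tu_n\to Q_tu$ strongly whenever $t>0$ and $u_n\to u$ strongly.
\end{theorem}

We verify the criterion by expanding a square. This is a standard way to pass from weak to strong convergence of symmetric semigroups; compare \cite{CtE16}.

\begin{proof}[Proof of Theorem \ref{t.general}-\ref{g3}]
Since $\mu_n\to m_\infty$ vaguely, also $\mu_n\otimes\mu_n\to m_\infty\otimes m_\infty$ vaguely. So \eqref{e.conv} and \eqref{e.local} give, for $t>0$ and $v,w\in C_c(X_\infty)$,
\[
\langle P^{(n)}_t\iota_nv,\iota_nw\rangle=\iint q_t(x,y)v(y)w(x)\dif\mu_n(y)\dif\mu_n(x)+o(1)\to\langle Q_tv,w\rangle.
\]
Using this at times $t$ and $2t$, together with \eqref{e.norm}, we find
\[
\|P^{(n)}_t\iota_nv-\iota_nw\|^2=\langle P^{(n)}_{2t}\iota_nv,\iota_nv\rangle-2\langle P^{(n)}_t\iota_nv,\iota_nw\rangle+\|\iota_nw\|^2\to\|Q_tv-w\|^2.
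\]
Now let $u_n\to u$ strongly, with $v_j$ as in Definition \ref{d.mosco}. Choose $w_j\in C_c(X_\infty)$ with $w_j\to Q_tu$ in $H_\infty$. Since $P^{(n)}_t$ is a contraction,
\[
\limsup_n\|P^{(n)}_tu_n-\iota_nw_j\|\le\limsup_n\|u_n-\iota_nv_j\|+\|Q_tv_j-w_j\|.
\]
The right side tends to $0$ as $j\to\infty$. So $P^{(n)}_tu_n\to Q_tu$ strongly, and Theorem \ref{t.mks} applies. This completes the proofs of Theorems \ref{t.general} and \ref{t.main}.
\end{proof}

\section{An example}\label{s.example}

Applications of Theorem \ref{t.main} to fractals are given in \cite[Section 8]{Che24}. The following one uses the weaker volume hypothesis of Theorem \ref{t.general}.

\begin{example}
Let $(X,d,m)$ be a proper metric measure space with a doubling measure. Let $\cE$ be a conservative symmetric Dirichlet form on it that satisfies $\HKE(r^\beta)$ for some $\beta>1$. Choose any points $o_n\in X$ and scales $r_n>0$. With $a_n:=m(B(o_n,r_n))$, put
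\[
d_n:=d/r_n,\qquad m_n:=m/a_n,\qquad\cE_n:=r_n^\beta\,\cE/a_n.
\]
The heat kernel of $\cE_n$ is $a_np_{r_n^\beta t}$. So \ref{a1}--\ref{a3} and \eqref{e.vd} hold with $\Psi_n(r)=r^\beta$. By Theorem \ref{t.general}, every complete pointed Gromov--Hausdorff limit of $(X,d_n,o_n)$ carries a doubling measure and a conservative, regular, strongly local Dirichlet form satisfying $\HKE(r^\beta)$. This covers all tangent cones and asymptotic cones of $X$, including those taken with moving base points.
\end{example}

\begin{remark}
Lemma \ref{l.osc} gives a modulus of continuity but no H\"older exponent, and our argument does not study Dirichlet eigenvalues or eigenfunctions of balls. The proof in \cite{Che24} obtains information on these along the way, but it is not part of Theorem \ref{t.main}. Like that theorem, ours makes no claim that the limit is independent of the subsequence.
\end{remark}

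\end{document}
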